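\documentclass[a4paper]{article}

\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ot}{\leftarrow}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Erel}{\mathbb{E}^{\mathrm{rel}}}
\newcommand{\Efea}{\mathbb{E}^{\mathrm{fea}}}

\title{Stable Lotteries Exist for All Monotone Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the following problem in committee selection.
Voters have monotone preferences over sets of candidates, and a committee of size at most $K$ is to be drawn at random.
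The lottery is \emph{stable} if, for every nonempty set $A$ of candidates, the expected fraction of voters who strictly prefer $A$ to the drawn committee is less than $|A|/K$.
Jiang, Munagala, and Wang (STOC 2020) proved that this can be achieved up to a factor of $2$, and exactly when $K\le 3$. They left the general case open.
We prove that a stable lottery always exists.
In fact we obtain the bound $|A|/(K+1)$, whose denominator is best possible, and the existence result extends to arbitrary subadditive costs.
The proof treats the problem as robust optimization under a knapsack constraint.
We first construct a relaxed strategy that may exceed the budget, and then retrieve from it a feasible strategy with no loss.
We also give an algorithm based on multiplicative weights.
It shows that a uniform lottery over $O(K^4\log m)$ committees suffices, where $m$ is the number of candidates.
\end{abstract}

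\section{Introduction}
This paper concerns proportional fairness in committee selection.
Let $C$ be a set of $m$ candidates, and call its subsets \emph{committees}.
Each committee $A$ has a cost $w(A)$, and the budget is $K>0$.
The basic case is that of \emph{unit costs}, where $w(A)=|A|$ and $K$ is an integer.
There are $n$ voters, and each voter $v$ has a strict preference $\succ_v$ over committees.
The preferences are monotone, which means that additional candidates never make a committee worse.
Let
\[
V(A,S)=\frac1n\,\bigl|\{v\in[n]\mid A\succ_v S\}\bigr|,
\]
where $[n]=\{1,\dots,n\}$.
A \emph{lottery} is a random committee $S$.
It is called \emph{$\alpha$-stable} if $w(S)\le K$ always holds and
\begin{align}\label{eq:problem}
\E[V(A,S)]<\alpha\cdot\frac{w(A)}{K}\qquad(\emptyset\ne A\subseteq C).
\end{align}
A $1$-stable lottery is called \emph{stable}.
Here every voter is entitled to an equal share of the budget, and \eqref{eq:problem} with $\alpha=1$ says that the expected supporters of a deviation $A$ cannot pay for it.
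We ask whether a stable lottery always exists.

There are two reasons to consider lotteries.
First, randomization is necessary: for every $\alpha<2$, some instance has no deterministic $\alpha$-stable committee~\cite{JMW2020}.
Second, lotteries are a tool for other problems.
They have been rounded to approximately stable committees~\cite{JMW2020}, and they yield voting rules with asymptotically optimal distortion~\cite{EKPS2022}.

One example is the \emph{ranking} model, in which a voter judges a committee by its best member.
Another is the \emph{approval} model, in which a voter counts the members that she approves.
General monotone preferences also allow complementarities.
In participatory budgeting, for instance, a voter may value a road only if all its segments are built.

Condition \eqref{eq:problem} describes a zero-sum game in which an adversary picks the deviation.
By the minimax theorem, it suffices to respond to a known distribution over deviations.
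If all these deviations have the same cost $s$, then we can take the union of $k=\lfloor K/s\rfloor$ independent samples.
By symmetry, one more sample beats all of them with probability at most $1/(k+1)<s/K$.
When the costs differ, we face a knapsack constraint.
A sample with the right expected cost may exceed the budget, and a single deviation may cost nearly $K$.
Reserving room for this overflow loses a constant factor.
We show that the overflow can be removed at no loss.

\subsection*{Related work}
Stability is a form of the core, which goes back to the theory of public goods~\cite{Foley1970} and was formulated for committees in~\cite{ABCEFW2017,FMS2018}.
Cheng, Jiang, Munagala, and Wang~\cite{CJMW2020} introduced stable lotteries.
They proved existence for the ranking and approval models with unit costs.
The minimax reduction, the symmetry argument above, and the use of multiplicative weights for this problem are due to them.

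The closest work to ours is that of Jiang, Munagala, and Wang~\cite{JMW2020}.
For arbitrary monotone preferences and subadditive costs, they obtained a $2$-stable lottery by dependent rounding.
For unit costs and $K\le3$, they obtained a stable lottery.
They posed existence in general as an open problem.
To our knowledge, $2$ has remained the best factor for arbitrary monotone preferences.

Our approach resembles the schemes of Kawase and Sumita~\cite{KS2018} for randomized strategies in robust combinatorial optimization.
In their first scheme, one finds an aggregated strategy (a vector of marginals) in a relaxation, and then retrieves a distribution over feasible sets.
For linear objectives under a knapsack constraint, their retrieval loses a factor of $1-\epsilon$.
In their second scheme, one caps the objective functions at a level $\eta$, and runs the multiplicative weights update (MWU) method with an oracle that responds to a mixed adversary.
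They do not consider stability.
Our objectives are not linear and we can afford no loss, so we need a new relaxation and a new retrieval.

\subsection*{Our results}

\paragraph*{Existence by relaxation and retrieval}
We prove that a stable lottery exists for all monotone preferences and all subadditive costs (Theorem~\ref{thm:stable}).
Given the distribution of the adversary, we scan the deviations in decreasing order of cost, in continuous time.
Let $r$ be the remaining budget and $s$ the cost of the current deviation.
The \emph{relaxed sampler} picks the deviation at rate $r$, and may exceed the budget.
The \emph{feasible sampler} picks it at rate $\max\{r-s,0\}$, and never exceeds the budget.
Neither sampler looks at the voters.

The analysis rests on two facts.
First, the history of the relaxed sampler before one of its picks is distributed as the history of the feasible sampler.
Second, after that pick, the relaxed sampler is at least as likely as the feasible one to avoid any prescribed family of deviations.
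The second fact is the main technical step.

\paragraph*{MWU-based algorithm}
We use the feasible sampler as the oracle in the MWU method.
For unit costs, we compute a lottery that is stable against any given list of deviations, in expected time polynomial in $m$, $n$, and the length of the list.
For general costs, we obtain the factor $1+\epsilon$ in the same sense.
Table~\ref{table:results} compares the existence results with earlier ones.

\begin{table}[htbp]
\centering
\caption{Factors $\alpha$ for which an $\alpha$-stable lottery exists.}\label{table:results}
\begin{tabular}{llll}
\toprule
preferences & costs & factor & reference\\\midrule
ranking or approval & unit & $1$ & \cite{CJMW2020}\\
monotone & unit, $K\le3$ & $1$ & \cite{JMW2020}\\
monotone & subadditive & $2$ & \cite{JMW2020}\\\midrule
monotone & subadditive & $1$ & Thm.~\ref{thm:stable}\\
monotone & unit & any $\alpha>K/(K+1)$ & Thm.~\ref{thm:stable}\\
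\bottomrule
\end{tabular}
\end{table}

\paragraph*{Organization of this paper}
Section~\ref{sec:preliminaries} describes the model and gives a lower bound.
Section~\ref{sec:existence} proves existence, and Section~\ref{sec:MWU} presents the algorithm.

\section{Preliminaries}\label{sec:preliminaries}

\paragraph*{Costs}
We write $z_+=\max\{z,0\}$.
We assume that $w(\emptyset)=0$, that $w(A)>0$ for $A\neq\emptyset$, and that $w$ is \emph{subadditive}, i.e., $w(A\cup B)\le w(A)+w(B)$ for all $A,B\subseteq C$.

\paragraph*{Preferences}
We use only two properties of each relation $\succ_v$:
\begin{itemize}
\item[(P1)] $A\succ_v B$ and $B\succ_v A$ never both hold. In particular, $A\not\succ_v A$.
\item[(P2)] If $A\succ_v S$ and $B\subseteq S$, then $A\succ_v B$.
\end{itemize}
Both hold for the strict part of any monotone weak order, and hence for any monotone utility function.
Ties are allowed, and transitivity is not needed.

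\paragraph*{The game}
It is convenient to work with a strict budget $b>0$.
The following reduction is the one used in~\cite{CJMW2020,JMW2020}.

\begin{proposition}\label{prop:minimax}
Suppose that for every distribution $p$ over nonempty committees there is a random committee $S$ with $w(S)<b$ and
\begin{align}\label{eq:response}
\sum_A p_A\,\E[V(A,S)]\le\frac1b\sum_A p_A\,w(A).
\end{align}
Then there is a lottery $S$ with $w(S)<b$ and $\E[V(A,S)]\le w(A)/b$ for all $A\ne\emptyset$.
\end{proposition}
\begin{proof}
Consider the finite zero-sum game with payoff $V(A,S)-w(A)/b$, where the minimizer chooses $S$ with $w(S)<b$ and the maximizer chooses $A\ne\emptyset$.
By \eqref{eq:response}, no mixed strategy of the maximizer guarantees a positive payoff.
The claim follows from the minimax theorem.
\end{proof}

The next standard example shows what one can hope for.

\begin{proposition}\label{prop:lower}
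For unit costs and $m>K$, there is an instance in which every lottery with $|S|\le K$ satisfies $\E[V(\{a\},S)]\ge(1-K/m)/(K+1)$ for some $a\in C$.
\end{proposition}
\begin{proof}
Take the ranking model with one voter for each of the $m!$ rankings, where the empty committee is the worst.
If $|S|=k$, then $V(\{a\},S)=1/(k+1)$ for every $a\notin S$.
The average over $a\in C$ is $(1-k/m)/(k+1)$, which is decreasing in $k$.
\end{proof}

\section{Existence by Relaxation and Retrieval}\label{sec:existence}
In this section, we construct a response that satisfies \eqref{eq:response}.
Section~\ref{sec:samplers} defines the two samplers.
Section~\ref{sec:retrieval} derives the existence theorem from a comparison lemma, which we prove in Section~\ref{sec:comparison}.

\subsection{Basic scheme}\label{sec:samplers}
Fix a distribution $p$.
Let $A_1,\dots,A_M$ be its support, with probabilities $p_i>0$ and costs $s_i=w(A_i)$, indexed so that $s_1\ge\dots\ge s_M$.
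Put
\[
\beta_i=\sum_{j\ge i}p_js_j,\qquad \beta=\beta_1,\qquad\beta_{M+1}=0.
\]
We divide $[0,\infty)$ into consecutive half-open intervals $I_1,\dots,I_M$, called \emph{phases}.
The length of $I_i$ is $s_i^{-1}\ln(\beta_i/\beta_{i+1})$, so the last phase is infinite.
Let $s(t)=s_i$ for $t\in I_i$, and let $\Lambda(t)=\int_0^t s(t')\,dt'$.
Since $e^{-\Lambda(t)}=\beta_i/\beta$ at the beginning of $I_i$, we have
\begin{align}\label{eq:phase}
\int_{I_i}e^{-\Lambda(t)}\,dt=\frac{\beta_i-\beta_{i+1}}{s_i\beta}=\frac{p_i}{\beta}.
\end{align}

Each sampler is a Markov jump process whose state is a remaining budget $r$, initially $b$.
During phase $I_i$, they behave as follows.
\begin{enumerate}
\item The \emph{relaxed sampler} picks $A_i$ at rate $r$, and then replaces $r$ by $(r-s_i)_+$.
In addition, at rate $(s_i-r)_+$, it sets $r$ to $0$ without a pick.
It stops when $r=0$.
\item The \emph{feasible sampler} picks $A_i$ at rate $(r-s_i)_+$, and then replaces $r$ by $r-s_i$.
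\end{enumerate}
A committee may be picked several times, and it is paid for each time.
Each sampler makes at most $\lceil b/s_M\rceil$ picks.
Our response $S$ is the union of the picks of the feasible sampler.
The budget of this sampler stays positive, so subadditivity gives $w(S)<b$.

We write $\Erel$ and $\Efea$ for the expectations under the two samplers, and $r_t$ for the budget just before time $t$.
The next lemma says that the feasible sampler is a size-biased version (a Doob transform) of the relaxed one.

\begin{lemma}\label{lem:bias}
Let $t\ge0$, and let $Z$ be a nonnegative measurable function of the list of pick times before $t$.
Then
\[
\Erel[r_tZ]=b\,e^{-\Lambda(t)}\,\Efea[Z].
\]
\end{lemma}
\begin{proof}
Only histories with $r_t>0$ contribute to either side.
Such a history is given by pick times $t_1<\dots<t_j<t$ for which the budgets $b_0=b$ and $b_l=b_{l-1}-s(t_l)$ $(l\in[j])$ are all positive.
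The total jump rate is $(r-s)_+$ for the feasible sampler, and $r+(s-r)_+=(r-s)_++s$ for the relaxed sampler.
Put $J=\int_0^t(r_{t'}-s(t'))_+\,dt'$.
The densities of the history under the feasible and the relaxed sampler are then
\[
b_1b_2\cdots b_j\,e^{-J}\qquad\text{and}\qquad b_0b_1\cdots b_{j-1}\,e^{-J-\Lambda(t)},
\]
respectively.
The second one, multiplied by $r_t=b_j$, equals $b\,e^{-\Lambda(t)}$ times the first.
\end{proof}

Taking $Z=1$ and using \eqref{eq:phase}, we see that the relaxed sampler picks $A_i$ exactly $bp_i/\beta$ times in expectation.
Thus it realizes the aggregated strategy that is proportional to $p$ and has total cost $b$.

\subsection{Retrieval without loss}\label{sec:retrieval}
Suppose that some of the phases are \emph{marked}.
For $r>0$, let $f_t(r)$ be the probability that the feasible sampler, started at time $t$ with budget $r$, makes no pick in a marked phase.
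Let $g_t(r)$ be the same probability for the relaxed sampler, and let $g_t(0)=1$.

\begin{lemma}[Comparison]\label{lem:comparison}
For every set of marked phases, every $t\ge0$, and every $r>0$, it holds that $f_t(r+s(t))\le g_t(r)$.
\end{lemma}

We first show that this lemma implies \eqref{eq:response}, even for each voter separately.

\begin{theorem}\label{thm:response}
For every voter $v$, the output $S$ of the feasible sampler satisfies
\[
\sum_{i\in[M]}p_i\Pr[A_i\succ_v S]\le\frac{\beta}{b}.
\]
\end{theorem}
\begin{proof}
Call a pick of the relaxed sampler \emph{dominant} if $v$ strictly prefers it to every other pick of the same run.
By (P1), a run has at most one dominant pick.
Let $N_i$ be the number of dominant picks in phase $I_i$, so that $\sum_iN_i\le1$.

Fix $i$, and mark the phases $I_j$ with $A_i\not\succ_v A_j$.
A pick in $I_i$ is dominant exactly when no other pick lies in a marked phase.
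Let $Z_t$ be the indicator that no pick before time $t$ lies in a marked phase.
At time $t\in I_i$, the relaxed sampler picks at rate $r_t$ and continues with budget $(r_t-s_i)_+$.
By the Markov property and Lemma~\ref{lem:bias},
\begin{align*}
\Erel[N_i]
&=\int_{I_i}\Erel\bigl[r_t\,Z_t\,g_t((r_t-s_i)_+)\bigr]\,dt\\
&=\int_{I_i}b\,e^{-\Lambda(t)}\,\Efea\bigl[Z_t\,g_t((r_t-s_i)_+)\bigr]\,dt.
\end{align*}
Here we used that $r_t$, when positive, is determined by the pick times before $t$.

We have $g_t((r-s_i)_+)\ge f_t(r)$ for all $r>0$.
This is Lemma~\ref{lem:comparison} if $r>s_i$, and it follows from $g_t(0)=1$ otherwise.
Moreover, $\Efea[Z_tf_t(r_t)]$ is the probability that the entire run of the feasible sampler has no pick in a marked phase.
By (P2), this event occurs whenever $A_i\succ_v S$.
Hence \eqref{eq:phase} gives
\[
\Erel[N_i]\ge\frac{b\,p_i}{\beta}\,\Pr[A_i\succ_v S].
\]
Summing over $i$ proves the theorem.
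\end{proof}

We obtain our main result.

\begin{theorem}\label{thm:stable}
For every $b>0$, there is a lottery $S$ with $w(S)<b$ such that
\[
\E[V(A,S)]\le\frac{w(A)}{b}\qquad(\emptyset\ne A\subseteq C).
\]
Consequently, a stable lottery exists for every budget $K>0$.
For unit costs, there is a lottery with $|S|\le K$ and $\E[V(A,S)]\le|A|/(K+1)$ for all $A\ne\emptyset$.
\end{theorem}
\begin{proof}
Averaging Theorem~\ref{thm:response} over the voters gives \eqref{eq:response}, so the first claim follows from Proposition~\ref{prop:minimax}.
As $C$ is finite, we can choose $b>K$ such that no committee has cost in the open interval $(K,b)$.
Then $w(S)<b$ implies $w(S)\le K$, and $w(A)/b<w(A)/K$.
For unit costs, we take $b=K+1$.
\end{proof}

By Proposition~\ref{prop:lower}, the denominator $K+1$ cannot be replaced by a larger number independent of $m$.
By (P2), we may pad the committees to size exactly $K$ when $m\ge K$.

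\subsection{Proof of the comparison lemma}\label{sec:comparison}
If all costs are equal to $s$, then the feasible sampler with budget $r+s$ and the relaxed sampler with budget $r$ pick at the same rate, and Lemma~\ref{lem:comparison} follows by coupling them.
This coupling breaks down when the cost decreases.
The feasible sampler then makes extra picks, after which it can become the slower of the two.

Instead, we work backward in time.
We bound $f_t$ from above and $g_t$ from below by mixtures of nearly exponential functions, using the same mixing distribution for both.
We update this distribution by a second Markov process, as in the classical duality method for Markov processes~\cite[Section~4.4]{EK1986}.

\subsubsection{Certificates}
For $r,s>0$, $\theta\ge0$, and $\sigma\in[0,s]$, we use the abbreviations
\begin{align}\label{eq:notation}
x=e^{-\theta s},\quad y=1-x,\quad \delta=1-\frac{\sigma}{s},\quad k=\frac rs+\delta,\quad c=\frac{\delta^2e^{-r/s}}{4}.
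\end{align}
Note that $0\le\delta\le1$ and $\delta\le k$, and that $k\ge1$ if and only if $r\ge\sigma$.
Define
\begin{align*}
F_{\theta,\sigma}(r)&=\min\{1,\,e^{-\theta(r-\sigma)}\},\\
G_{\theta,\sigma,s}(r)&=
\begin{cases}
x^k(1+cy)&\text{if }k\ge1,\\
1-ky+cxy&\text{if }k\le1.
\end{cases}
\end{align*}
The two formulas for $G$ agree at $k=1$.
If $\theta=0$, then $F=G=1$ for every $\sigma$.

\begin{definition}
A pair $(f,g)$ of functions on $(0,\infty)$ is \emph{$s$-certified} if there is a random point $(\theta,\sigma)\in[0,\infty)\times[0,s]$ such that
\[
f(r)\le\E[F_{\theta,\sigma}(r)]\quad\text{and}\quad g(r)\ge\E[G_{\theta,\sigma,s}(r)]\qquad(\forall r>0).
\]
\end{definition}

\begin{lemma}\label{lem:bounds}
It holds that $x^k(1+cy)\le G_{\theta,\sigma,s}(r)\le1$.
In particular, an $s$-certified pair satisfies $f(r+s)\le g(r)$ for all $r>0$.
\end{lemma}
\begin{proof}
If $k\ge1$, then the first inequality is an equality, and $G\le x(1+y)\le1$.

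Let $k\le1$.
Since $c\le k/4$, we have $1-G=y(k-cx)\ge0$.
All terms of the binomial series of $(1-y)^k$ after the first are nonpositive.
Hence $x^k\le1-ky-k(1-k)y^2/2$, and in particular $x^k-x\le(1-k)y$.
It follows that
\begin{align*}
G-x^k(1+cy)&=(1-ky-x^k)-cy(x^k-x)\\
&\ge(k/2-c)(1-k)y^2\ge0.
\end{align*}
The last claim holds because $F_{\theta,\sigma}(r+s)=x^k$.
\end{proof}

When we move backward from one phase to the preceding one, the cost can only increase.
The next lemma handles this step.

\begin{lemma}\label{lem:increase}
An $s$-certified pair is $s'$-certified for every $s'\ge s$.
\end{lemma}
\begin{proof}
Fix $\theta$, $\sigma$, and $r$.
It suffices to show that $G$ is nonincreasing in $s$.
Let $D$ denote the operator $s\,\partial/\partial s$, and put $u=\theta s$ and $\rho=r/s$.
Then
\[
Dx=-ux,\quad Dy=ux,\quad D\delta=1-\delta,\quad Dk=1-k,\quad D\rho=-\rho.
\]
We also have $ux\le y\le u$.
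Therefore
\[
D(cy)=\frac{e^{-\rho}}{4}\bigl(2\delta(1-\delta)y+\delta^2\rho y+\delta^2ux\bigr)\le\frac{e^{-\rho}(1+\rho)}{4}\,u\le u.
\]
If $r\ge\sigma$, then $G=e^{-\theta(r-\sigma)}\,x(1+cy)$, and
\[
D\bigl(x(1+cy)\bigr)=x\bigl(D(cy)-u(1+cy)\bigr)\le0.
\]
If $r<\sigma$, then $0<k<1$, and
\[
DG=-(1-k)y-kux-uxcy+xD(cy)\le-(1-k)ux-kux+ux=0.\qedhere
\]
\end{proof}

\subsubsection{Evolution within a phase}
Consider a phase with cost $s$.
Let $\kappa=1$ if it is marked, and $\kappa=0$ otherwise.
Let $\tau$ measure time backward within the phase.
The avoidance probabilities satisfy the backward equations $\partial_\tau f=\cA f$ and $\partial_\tau g=\cB g$, where
\begin{align*}
\cA f(r)&=\begin{cases}
(r-s)\bigl((1-\kappa)f(r-s)-f(r)\bigr)&\text{if }r>s,\\
0&\text{if }r\le s,
\end{cases}\\
\cB g(r)&=\begin{cases}
r\bigl((1-\kappa)g(r-s)-g(r)\bigr)&\text{if }r>s,\\
s\bigl(1-g(r)\bigr)-\kappa r&\text{if }r\le s.
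\end{cases}
\end{align*}
The last line accounts for a final pick at rate $r$, with value $1-\kappa$, and a stop at rate $s-r$, with value $1$.

We will show that these equations preserve $s$-certified pairs.
Three observations simplify the task.

First, replacing $(r,\sigma,\theta,\tau)$ by $(r/s,\sigma/s,\theta s,\tau s)$ allows us to assume $s=1$.
Then $x=e^{-\theta}$, $\delta=1-\sigma$, and $k=r+\delta$.

Second, the value of a solution at $(\tau,r)$ is a constant plus a nonnegative linear combination of its initial values at $r,r-1,\dots$.
It therefore suffices to treat the initial pair $(F_{\theta_0,\sigma_0},G_{\theta_0,\sigma_0,1})$ for a fixed point $(\theta_0,\sigma_0)$.
The general case follows by drawing this point at random.

Third, it suffices to find a process $(\theta_\tau,\sigma_\tau)$ in $[0,\infty)\times[0,1]$, starting at this point, such that $\bar f=\E[F_{\theta_\tau,\sigma_\tau}]$ and $\bar g=\E[G_{\theta_\tau,\sigma_\tau,1}]$ have the following property.
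For each $r$, they are locally absolutely continuous in $\tau$, and
\begin{align}\label{eq:supersub}
\partial_\tau\bar f\ge\cA\bar f,\qquad\partial_\tau\bar g\le\cB\bar g\qquad\text{for almost all }\tau.
\end{align}
Indeed, let $h$ be either $\bar f-f$ or $g-\bar g$.
Then $h=0$ at $\tau=0$, and $\partial_\tau h(r)\ge-\lambda h(r)+\mu h(r-1)$ for some $\lambda,\mu\ge0$ independent of $\tau$.
The last term is absent if $r\le1$.
By induction on $\lceil r\rceil$, the function $e^{\lambda\tau}h(r)$ is nondecreasing in $\tau$, and so $h\ge0$.

\begin{lemma}\label{lem:marked}
The backward equations of a marked phase with cost $s$ preserve $s$-certified pairs.
\end{lemma}
\begin{proof}
Let $s=1$.
We use the deterministic process
\[
\theta_\tau=\theta_0+\tau,\qquad\delta_\tau=\frac{\theta_0\delta_0}{\theta_\tau},\qquad\sigma_\tau=1-\delta_\tau.
\]
If $\theta_0=0$, we may assume $\sigma_0=1$, and we let $\delta_\tau=0$ throughout.
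The values $F(r)$ and $G(r)$ are continuous and piecewise smooth in $\tau$.
We omit the subscript $\tau$ and denote derivatives by a dot.

We have $F(r)=\min\{1,\exp(-\theta(r-1)-\theta_0\delta_0)\}$.
This is nondecreasing in $\tau$ if $r\le1$, and it satisfies $\dot F=-(r-1)F$ if $r>1$.
Thus $\dot F\ge\cA F$.

To treat $G$, note that $cy$ is a nonnegative constant times $(1-e^{-\theta})/\theta^2$.
Hence $cy$ is nonincreasing in $\tau$.

Suppose that $k\ge1$.
Then $G=\exp(-\theta r-\theta_0\delta_0)(1+cy)$, and so $\dot G\le-rG$.
If $r>1$, the right hand side is $\cB G$.
If $r\le1$, then $\cB G+rG=(1-r)(1-G)\ge0$ by Lemma~\ref{lem:bounds}.
In both cases $\dot G\le\cB G$.

Suppose that $k<1$, so that $r<1$ and $1-G=ky-xcy$.
We have $\dot x=-x$, $\dot y=x$, $\dot k=-\delta/\theta$, and $y\le\theta$.
Therefore
\[
(\partial_\tau+1)(1-G)=k-\frac{\delta y}{\theta}-x\,\partial_\tau(cy)\ge k-\delta=r.
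\]
This says that $\dot G\le1-G-r=\cB G$, and \eqref{eq:supersub} follows.
\end{proof}

\begin{lemma}\label{lem:unmarked}
The backward equations of an unmarked phase with cost $s$ preserve $s$-certified pairs.
\end{lemma}
\begin{proof}
Let $s=1$.
If $\theta_0=0$, then both solutions are identically $1$, so we assume $\theta_0>0$.
We keep $\sigma$ fixed, and hence $\delta$ is fixed too.
We let $\theta$ decrease at speed $e^\theta-1$, and jump upward by $1/\delta$ at rate $\delta(e^\theta-1)$.
There are no jumps if $\delta=0$.

We first check that this process exists for all times.
Let $N$ be a Poisson process of rate $\delta$, and put $Y(\ell)=\theta_0-\ell+N(\ell)/\delta$, omitting the last term if $\delta=0$.
For $\delta>0$, the increments of $Y$ are centered and nondegenerate, and $Y$ has no downward jumps.
Thus, in either case, $Y$ almost surely hits $0$ at a finite time $\ell^*$, after finitely many jumps.
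The clock $\tau(\ell)=\int_0^\ell(e^{Y(\ell')}-1)^{-1}\,d\ell'$ diverges as $\ell\uparrow\ell^*$, because $Y(\ell)=\ell^*-\ell$ just before $\ell^*$.
Setting $\theta_{\tau(\ell)}=Y(\ell)$ gives the desired process, and almost every path of it is bounded.

Let $\cL$ be its generator.
Since $e^\theta-1=y/x$, for every $j>0$ we have
\begin{align}\label{eq:generator}
\cL x^j=\psi(j)\,y\,x^{j-1},\qquad\text{where }\ \psi(j)=j-\delta+\delta e^{-j/\delta}\ge(j-\delta)_+.
\end{align}
Here $\delta e^{-j/\delta}$ is read as $0$ if $\delta=0$.
We apply Dynkin's formula up to the first time that $\theta$ exceeds a given level, and let the level tend to infinity.
As $0\le x^j\le1$ and $\cL x^j\ge0$, bounded and monotone convergence give
\[
\E[x_\tau^j]=x_0^j+\int_0^\tau\E\bigl[\psi(j)\,y_{\tau'}\,x_{\tau'}^{j-1}\bigr]\,d\tau'.
\]
For fixed $r$ and $\sigma$, both $F(r)$ and $G(r)$ are finite linear combinations of $1$ and positive powers of $x$.
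Hence \eqref{eq:supersub} follows once we prove the pointwise inequalities $\cL F\ge\cA F$ and $\cL G\le\cB G$.

For the first one, put $j=r-\sigma=r-1+\delta$.
If $j\le0$, then $F(r)=1$ and $r\le1$, so both sides vanish.
If $j>0$, then $F(r)=x^j$, and \eqref{eq:generator} gives $\cL F(r)\ge(r-1)_+\,y\,x^{j-1}$.
This is at least $\cA F(r)$, because $F(r-1)\le x^{j-1}$ when $r>1$.

We turn to $G$.
When $k\ge1$, we have $G(r)=(1+c)x^k-cx^{k+1}$, and so
\begin{align}\label{eq:LG}
\cL G(r)=y\,x^{k-1}\bigl((1+c)\psi(k)-c\,\psi(k+1)\,x\bigr).
\end{align}
Here $\psi(k+1)\ge r+1$, and $\psi(k)=r+\xi$ with $\xi=\delta e^{-1-r/\delta}$.
We distinguish three cases.

\smallskip\noindent\emph{Case 1: $r>1$.}
For $\delta>0$ we have $e^{-r(1/\delta-1)}\le e^{-(1/\delta-1)}\le\delta$.
Hence $\xi\le\delta^2e^{-1-r}=4c/e$, which also holds for $\delta=0$.
Since $c\le1/(4e)$ and $4/e+1/e^2<1.61<e-1$, we get $(1+c)\xi\le(e-1)cr$.
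Thus $(1+c)\psi(k)\le r(1+ec)$, and \eqref{eq:LG} yields
\[
\cL G(r)\le r\,y\,x^{k-1}(1+ec-cx)=r\bigl(x^{k-1}(1+ecy)-G(r)\bigr).
\]
At the argument $r-1$, the parameters $k$ and $c$ in \eqref{eq:notation} become $k-1$ and $ec$.
Lemma~\ref{lem:bounds} therefore gives $x^{k-1}(1+ecy)\le G(r-1)$, and $\cL G(r)\le\cB G(r)$ follows.

\smallskip\noindent\emph{Case 2: $r\le1\le k$.}
From $c\le\delta/4$ and $\xi\le\delta/e$, we obtain
\[
(1+c)\psi(k)\le r+\frac{\delta}{4}+\frac{5\delta}{4e}\le r+\delta=k.
\]
Convexity of $x^k$ gives $k\,y\,x^{k-1}\le1-x^k$.
By \eqref{eq:LG},
\[
\cL G(r)\le y\,x^{k-1}(k-cx)\le1-x^k-c\,y\,x^k=1-G(r)=\cB G(r).
\]

\smallskip\noindent\emph{Case 3: $k<1$.}
Now $r<1$ and $G(r)=1-k+(k+c)x-cx^2$.
We have $\psi(1)\le1-\delta+\delta/e\le1-\delta/2$ and $c\le k\delta/4$, which imply $(k+c)\psi(1)\le k$.
As $\psi(2)\ge1$, we conclude that
\[
\cL G(r)=y\bigl((k+c)\psi(1)-c\,\psi(2)\,x\bigr)\le y(k-cx)=1-G(r)=\cB G(r).\qedhere
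\]
\end{proof}

It remains to combine these lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:comparison}]
Stop both samplers at a finite time $H>t$.
At time $H$, both avoidance probabilities are identically $1$, so they are $s(H)$-certified with $\theta=0$.
Move backward from $H$ to $t$.
Within a phase, the pair stays certified by Lemmas~\ref{lem:marked} and~\ref{lem:unmarked}.
At the boundary between two phases the cost does not decrease, so Lemma~\ref{lem:increase} applies.
Thus the pair at time $t$ is $s(t)$-certified, and Lemma~\ref{lem:bounds} gives the desired inequality for the stopped samplers.
As $H\to\infty$, their avoidance probabilities decrease to $f_t$ and $g_t$.
\end{proof}

\section{MWU-based Algorithm}\label{sec:MWU}
In this section, we make Theorem~\ref{thm:stable} constructive.
We are given a list $\cD$ of $M$ nonempty committees with their costs, and an oracle that decides whether $A\succ_vS$.
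A lottery is \emph{$\alpha$-stable against $\cD$} if $w(S)\le K$ and \eqref{eq:problem} holds for all $A\in\cD$.
A typical list consists of all nonempty committees with at most $L$ members.

We count arithmetic operations, real powers, uniform draws from $(0,1)$, and oracle calls as single steps.
The feasible sampler is easy to run in this model.
In phase $I_i$, let $z=\beta e^{-\Lambda(t)}$, which starts at $\beta_i$.
While $r>s_i$, we multiply $z$ by $U^{s_i/(r-s_i)}$ for a fresh uniform $U$.
If $z>\beta_{i+1}$ still holds, we pick $A_i$; otherwise the phase ends.

For $A\in\cD$, define the objective function
\[
h_A(S)=\frac{b}{w(A)}\,V(A,S).
\]
For now, suppose that $w(A)\ge b/\eta$ for all $A\in\cD$, where $\eta\ge1$.
Then each $h_A$ takes values in $[0,\eta]$, and the sampler makes fewer than $\eta$ picks.
Algorithm~\ref{alg:mwu} runs the MWU method on these functions.

\begin{algorithm}
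\caption{MWU algorithm for a stable lottery}\label{alg:mwu}
\SetKwInOut{Input}{input}
\SetKwInOut{Output}{output}
\Input{a list $\cD$, and reals $b>0$, $\eta\ge1$, $\epsilon\in(0,1]$}
\Output{a lottery over committees of cost less than $b$}
$T\ot\lceil\eta\ln(2M)/\epsilon^2\rceil$, and $\omega_A\ot1$ for each $A\in\cD$\;
\For{$t=1$ \KwTo $T$}{
$q_A\ot\omega_A/\sum_{B\in\cD}\omega_B$ for each $A\in\cD$\;
let $p$ be the distribution with $p_A$ proportional to $q_A/w(A)$\;
repeat the feasible sampler for $p$ until its output $S^{(t)}$ satisfies $\sum_Aq_Ah_A(S^{(t)})\le1+\epsilon$\;
$\omega_A\ot\omega_A\,(1+\epsilon\,h_A(S^{(t)})/\eta)$ for each $A\in\cD$\;
}
\Return the uniform lottery over $S^{(1)},\dots,S^{(T)}$\;
\end{algorithm}

\begin{theorem}\label{thm:mwu}
The output of Algorithm~\ref{alg:mwu} satisfies $\E[V(A,S)]\le(1+5\epsilon)\,w(A)/b$ for all $A\in\cD$.
The expected number of runs of the sampler is at most $2T/\epsilon$.
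\end{theorem}
\begin{proof}
By the choice of $p$, we have $q_A=p_Aw(A)/\beta$ with $\beta=\sum_Bp_Bw(B)$.
Theorem~\ref{thm:response} shows that one run of the sampler satisfies
\[
\E\Bigl[\sum_Aq_Ah_A(S)\Bigr]=\frac b\beta\sum_Ap_A\,\E[V(A,S)]\le1.
\]
By Markov's inequality, each run is accepted with probability at least $\epsilon/(1+\epsilon)\ge\epsilon/2$.

The rest is the usual MWU analysis~\cite{AHK2012}.
Each iteration multiplies $\sum_A\omega_A$ by at most $\exp(\epsilon(1+\epsilon)/\eta)$.
Since $1+\epsilon z\ge(1+\epsilon)^z$ for $z\in[0,1]$, every $A\in\cD$ satisfies
\[
(1+\epsilon)^{\sum_th_A(S^{(t)})/\eta}\le M\exp\bigl(\epsilon(1+\epsilon)T/\eta\bigr).
\]
Using $\ln(1+\epsilon)\ge\epsilon/(1+\epsilon)$, we obtain
\[
\frac1T\sum_{t=1}^Th_A(S^{(t)})\le\frac{\epsilon(1+\epsilon)+\epsilon^2}{\ln(1+\epsilon)}\le(1+2\epsilon)(1+\epsilon)\le1+5\epsilon.\qedhere
\]
\end{proof}

\subsection{Unit costs}
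For unit costs, the gap between $K$ and $K+1$ absorbs the error of the MWU method.
We may assume $K<m$, since otherwise $S=C$ is stable.

\begin{theorem}\label{thm:unit}
For unit costs, a lottery that is stable against $\cD$ can be computed in expected time polynomial in $m$, $n$, and $M$.
Moreover, there is a stable lottery that is uniform over a multiset of $O(K^4\log m)$ committees.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:mwu} with $b=\eta=K+1$ and $\epsilon=1/(6K)$.
Then $(1+5\epsilon)/(K+1)<1/K$ and $T=O(K^3\log(2M))$, which proves the first claim.
For the second, let $\cD$ consist of all nonempty committees of size at most $K$, so that $M\le m^K$.
A larger committee $A$ satisfies \eqref{eq:problem} automatically, because $|A|/K>1$.
\end{proof}

\subsection{Subadditive costs}
For general costs, the functions $h_A$ can take very large values.
As in~\cite{KS2018}, we bound them by a polynomial $\eta$ before running the MWU method.
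Since we minimize, truncating $h_A$ would hide violations.
We instead buy the cheapest deviations outright.

\begin{theorem}\label{thm:general}
For subadditive costs and $\epsilon\in(0,1/2]$, a lottery that is $(1+13\epsilon)$-stable against $\cD$ can be computed in expected time polynomial in $m$, $n$, $M$, and $1/\epsilon$.
\end{theorem}
\begin{proof}
Let $\cD_0=\{A\in\cD\mid w(A)<\epsilon K/M\}$, and let $S_0$ be the union of its members.
Then $w(S_0)\le\epsilon K$.
Apply Theorem~\ref{thm:mwu} to $\cD\setminus\cD_0$ with $b=(1-\epsilon)K$ and $\eta=M/\epsilon$, and let $S$ be the resulting lottery.
If this list is empty, let $S=\emptyset$.
We output $S\cup S_0$, whose cost is at most $K$.

For $A\in\cD_0$, properties (P1) and (P2) give $V(A,S\cup S_0)=0$.
For the other $A\in\cD$, property (P2) gives
\[
\E[V(A,S\cup S_0)]\le\E[V(A,S)]\le\frac{1+5\epsilon}{1-\epsilon}\cdot\frac{w(A)}{K}<(1+13\epsilon)\,\frac{w(A)}{K}.\qedhere
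\]
\end{proof}

\begin{thebibliography}{9}

\bibitem{AHK2012}
S.~Arora, E.~Hazan, and S.~Kale.
The multiplicative weights update method: a meta-algorithm and applications.
\emph{Theory of Computing}, 8:121--164, 2012.

\bibitem{ABCEFW2017}
H.~Aziz, M.~Brill, V.~Conitzer, E.~Elkind, R.~Freeman, and T.~Walsh.
Justified representation in approval-based committee voting.
\emph{Social Choice and Welfare}, 48:461--485, 2017.

\bibitem{CJMW2020}
Y.~Cheng, Z.~Jiang, K.~Munagala, and K.~Wang.
Group fairness in committee selection.
\emph{ACM Transactions on Economics and Computation}, 8(4), 2020.
Preliminary version in EC 2019.

\bibitem{EKPS2022}
S.~Ebadian, A.~Kahng, D.~Peters, and N.~Shah.
Optimized distortion and proportional fairness in voting.
In \emph{Proceedings of EC}, 2022.

\bibitem{EK1986}
S.~N. Ethier and T.~G. Kurtz.
\emph{Markov Processes: Characterization and Convergence}.
Wiley, 1986.

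\bibitem{FMS2018}
B.~Fain, K.~Munagala, and N.~Shah.
Fair allocation of indivisible public goods.
In \emph{Proceedings of EC}, 2018.

\bibitem{Foley1970}
D.~K. Foley.
Lindahl's solution and the core of an economy with public goods.
\emph{Econometrica}, 38:66--72, 1970.

\bibitem{JMW2020}
Z.~Jiang, K.~Munagala, and K.~Wang.
Approximately stable committee selection.
In \emph{Proceedings of STOC}, 2020.

\bibitem{KS2018}
Y.~Kawase and H.~Sumita.
Randomized strategies for robust combinatorial optimization.
arXiv preprint, May 2018.

\end{thebibliography}

\end{document}
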